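\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\as}{\alpha_S}
\newcommand{\T}{\mathbf T}
\newcommand{\zh}{\hat{\mathbf z}}
\newcommand{\eh}{\hat{\mathbf e}}
\newcommand{\wh}{\hat{\mathbf w}}
\newcommand{\bN}{\mathbf N}
\newcommand{\bJ}{\mathbf J}

\title{Top-quark production and decay beyond the zero-width limit:\\ resummation of the leading logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the factorized description of top production and decay to first order in $\Gamma_t/m_t$ and sum the logarithms $\as^n\ln^n(m_t/\Gamma_t)$ that appear at this order. The result applies to smooth observables of the decay leptons in top-pair and single-top production. It keeps the spin correlations and the exact dependence on $N_c$ and $m_b$, and consists of small boosts and rotations applied to Born events. The exponents are built from the cusp anomalous dimension, the chromomagnetic anomalous dimension and a tower of harmonic numbers. From order $\as^2$ onwards these terms are contained neither in zero-width calculations of any order nor in NLO off-shell calculations. At lepton colliders the sum is the complete leading-logarithmic series. At hadron colliders it is complete through order $\as^2$, beyond which coherence-violating logarithms may add to it.
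\end{abstract}

\section{Introduction}

The distributions of leptons from top decay are among the best measured quantities at the LHC. The highest-order predictions for them treat the top quark as an on-shell particle. It is therefore important to know the structure of the terms that this narrow-width approximation (NWA) leaves out.

Following earlier work on top pairs~\cite{early}, Campbell and Ellis~\cite{CE} gave a common next-to-leading order (NLO) treatment of production and decay for top pairs and for $s$- and $t$-channel single top, with spin correlations and a massive $b$-quark. The NWA has since been taken to NNLO for all three processes~\cite{ttNNLO,stNNLO}. For the decay alone there are N$^3$LO results, and NNLO angular distributions with $m_b\neq0$~\cite{decay}. All of these calculations are of zeroth order in $\Gamma_t/m_t$. The full width dependence is known at NLO~\cite{off}. At NNLO the inclusive off-shell cross section has been obtained with an approximate two-loop amplitude~\cite{BGKLS}.

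Interference between production and decay cancels at leading power in inclusive quantities~\cite{FKM}. The remainder is usually estimated to be of order $\as\Gamma_t/m_t$, as in ref.~\cite{CE}. Its physical origin is familiar from the rescattering corrections near threshold~\cite{resc} and from the screened Coulomb correction to resonance line shapes~\cite{MY,CK}, both studied at first order in the coupling.

In this paper we show how to sum the logarithms $L=\ln(m_t/\Gamma_t)$ in this remainder. The first term of the series, $\as L\,\Gamma_t/m_t$, is contained in any complete NLO off-shell calculation, and we do not claim it as an advance. The new results are the all-order sum, Eq.~(\ref{main}), and its NNLO term, Eq.~(\ref{second}). They can be added to the best existing predictions and require only Born matrix elements.

We use the renormalization group for multi-parton hard functions developed for non-global observables~\cite{NGL,BBF,SLL}. For the colour operators that occur here we find that the evolution closes at finite $N_c$ into one linear equation, which can be solved exactly. Linear equations of BFKL type in soft radiation were found by Marchesini and Mueller~\cite{MM}, and have recently been combined with harmonic analysis on the sphere in a different problem~\cite{QQC}.

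Section~\ref{results} states the result and its accuracy. Section~\ref{fact} relates the width correction to the colour force acting on the top quarks, and section~\ref{soft} computes this force at lowest order. The evolution is solved in section~\ref{evol}. Section~\ref{match} explains the combination with fixed-order calculations and section~\ref{pheno} discusses the three production processes. The appendices contain the integrals and several checks.

\section{Results for the width correction}
\label{results}

We write $m=m_t$ and $\Gamma=\Gamma_t$. We consider processes whose Born production amplitude has exactly two massive coloured particles, labelled 1 and 2. These are $t\bar t$, possibly accompanied by $H$, $Z$ or $W$, or $t\bar b$ in $s$-channel and four-flavour $t$-channel production.

Let $O$ be a smooth function of the momenta of the colourless final-state particles. Let $\sigma[O]$ be the cross section weighted with $O$ and summed over all coloured final states. We take $\Gamma\to0$ with the branching ratios, $m_b$, $\Gamma_W$ and the relative velocity of particles 1 and 2 held fixed.

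Let $i$ be a top quark or antiquark and $j$ the other massive particle. Their rest frames are related by a boost of rapidity $\phi$ along $\zh$, the direction in which $i$ moves as seen from $j$. In the rest frame of $i$, the $b$-quark from its decay has rapidity $y$, polar angle $\theta$ and transverse direction $\eh$. In the rest frame of $j$ the same quark has three-velocity $\mathbf w$. The remaining notation is collected in Table~\ref{notation}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{2.0}
\begin{tabular}{|l|l|}
\hline
$s(\mu)=\displaystyle\int_\mu^m\frac{d\mu'}{\mu'}\frac{\as(\mu')}{\pi},\quad s_0=s(\Gamma)$ &
$K(\gamma)=\dfrac{\pi}{C_A\gamma}\left(1-e^{-C_A\gamma s_0}\right)$\\
$\cosh\phi=\dfrac{p_1\cdot p_2}{m_1m_2}$ & $\gamma_p=\phi\coth\phi-1$\\
$\cosh y=\dfrac{m^2+m_b^2-p_W^2}{2mm_b},\quad x=\coth y$ & $\gamma_d=y\coth y-1$\\
$\lambda_l=\displaystyle\sum_{k=1}^l\frac1k-\frac12$ & $a_l=xQ_l(x)+\frac12(x^2-1)Q_l'(x)$\\
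$\mathbf f_E=\dfrac{\zh+\wh}{|\mathbf w|(1+\zh\cdot\wh)},\quad \mathbf f_B=\mathbf w\times\mathbf f_E$ &
$u_l=(-1)^{l+1}\dfrac{2l+1}{l(l+1)}\sin\theta\,P_l'(\cos\theta)$\\
\hline
\end{tabular}
\caption{Notation. $P_l$ and $Q_l$ are Legendre functions, and $l\geq1$.}
\label{notation}
\end{table}

Boosts and rotations of the leptons from the decay of particle $i$ are generated by
\begin{equation}
\bN_i=\sum_{\ell\in i}\ell^0\frac{\partial}{\partial\boldsymbol\ell}\,,\qquad
\bJ_i=\sum_{\ell\in i}\boldsymbol\ell\times\frac{\partial}{\partial\boldsymbol\ell}\,,
\end{equation}
with momenta taken in the rest frame of $i$. Both vanish for a particle that yields no leptons. Finally, $d\sigma_0^{12}$ is the spin-correlated Born cross section for production and decay, with the colour operator $\T_1\cdot\T_2$ inserted in the production stage.

Our result is
\begin{equation}
\sigma[O]=\sigma_{\rm NWA}[O]+\frac{\Gamma}{m}\Big(c[O]+\Delta[O]+\dots\Big).
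\label{expansion}
\end{equation}
Here $c$ is independent of $\Gamma$ and starts at tree level, and
\begin{equation}
\Delta[O]=\int d\sigma_0^{12}\sum_i\left\{-\frac{K(\gamma_p)}{\sinh^2\phi}\,\zh\cdot\bN_i
+\frac{\big(K(\gamma_p)\coth\phi\;\zh-\mathbf F_E\big)\cdot\bN_j+\mathbf F_B\cdot\bJ_j}{\sinh\phi}\right\}O\,.
\label{main}
\end{equation}
The sum runs over the top quarks and antiquarks. The two vectors are
\begin{align}
\mathbf F_E&=K(\gamma_p)\,\zh+K(\gamma_p+\gamma_d)\,(\mathbf f_E-\zh)+e^{-\phi}\,\Sigma(\gamma_p)\,\eh\,,\nonumber\\
\mathbf F_B&=K(\gamma_p+\gamma_d+\tfrac12)\,\mathbf f_B+e^{-\phi}\,\Sigma(\gamma_p+\tfrac12)\,\eh\times\zh\,,\label{FEFB}\\
\Sigma(\gamma)&=\sum_{l\geq1}u_l\,a_l\,\frac{K(\gamma+\lambda_l)-K(\gamma+\gamma_d)}{\gamma_d-\lambda_l}\,.\nonumber
\end{align}
The series converges geometrically, and its terms are regular at $\gamma_d=\lambda_l$.

The limit $m_b\to0$ is smooth, because $a_l-(\gamma_d-\lambda_l)\to0$. In this limit
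\begin{equation}
\mathbf F_E=K(\gamma_p)\,\zh+e^{-\phi}\eh\sum_l u_lK(\gamma_p+\lambda_l)\,,\qquad
\mathbf F_B=e^{-\phi}\eh\times\zh\sum_l u_lK(\gamma_p+\lambda_l+\tfrac12)\,,
\end{equation}
where the sums are performed after the integration over the direction of the $b$-quark.

The fixed-order terms follow from
\begin{equation}
K(\gamma)=\as L+\frac{\as^2L^2}{4\pi}\,(\beta_0-2C_A\gamma)+\dots,\qquad
\beta_0=\tfrac{11}{3}C_A-\tfrac23n_f\,,
\label{Kexp}
\end{equation}
with $\as=\as(m)$. For $m_b\to0$ the second-order term is elementary,
\begin{align}
\Delta^{(2)}=\frac{\as^2L^2}{4\pi}\int d\sigma_0^{12}\sum_i\bigg\{&
\kappa\,\frac{\zh\cdot(e^{-\phi}\bN_j-\bN_i)}{\sinh^2\phi}
-\frac{e^{-\phi}\tan(\theta/2)}{\sinh\phi}\Big[\big(\kappa+C_A+C_Ah\big)\,\eh\cdot\bN_j\nonumber\\
&-\big(\kappa+C_Ah\big)\,(\eh\times\zh)\cdot\bJ_j\Big]\bigg\}\,O\,,
\label{second}
\end{align}
where
\begin{equation}
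\kappa=\beta_0-2C_A\gamma_p\,,\qquad h=\frac{\ln\cos^2(\theta/2)}{\sin^2(\theta/2)}\,.
\end{equation}

Equation~(\ref{main}) is the leading order of renormalization-group improved perturbation theory. For a colourless initial state, the dots in Eq.~(\ref{expansion}) stand for terms of order $\as^{n+1}L^n$ or smaller, and for higher powers of $\Gamma$. For hadron collisions the same is true through order $\as^2$. From order $\as^3$ there may be additional coherence-violating logarithms, which we have not computed (see section~\ref{assembly}). We also do not treat the threshold region, $\phi\lesssim\as$ or $\phi\lesssim\sqrt{\Gamma/m}$, which requires Coulomb resummation.

\section{Factorization of the width correction}
\label{fact}

\subsection{Evolution in time}

We work in the effective theory for unstable heavy particles~\cite{BCSZ} and use three of its standard properties.

First, production, decay and all non-resonant processes take place over distances of order $1/m$. They are described by local operators whose coefficients are power series in $\Gamma$. Since $O$ is smooth and the coloured states are summed, a vertex in the amplitude lies within a distance of order $1/m$ of its counterpart in the conjugate amplitude. We may thus place the production vertex at the origin and follow the system as a function of the time $t\gg1/m$.

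Second, in a frame in which it moves slowly, a top quark $j$ has the Hamiltonian
\begin{equation}
H=g_sT_j^aA^{0a}+\frac{\boldsymbol\Pi^2}{2m}-\frac{c_Fg_s}{m}\,T_j^a\,\mathbf S\cdot\mathbf B^a-\frac i2\Gamma+{\cal O}(1/m^2)\,.
\label{ham}
\end{equation}
Here $\boldsymbol\Pi=\mathbf p-g_sT_j^a\mathbf A^a$ is the kinetic momentum and $\mathbf S$ the spin. The kinetic term is not renormalized~\cite{LM}. The leading-logarithmic chromomagnetic coefficient is~\cite{cF}
\begin{equation}
c_F(\mu)=\left[\as(m)/\as(\mu)\right]^{C_A/\beta_0}=e^{-C_As(\mu)/2}\,.
\label{cF}
\end{equation}

Third, consider the decay rate summed over coloured states and weighted with a smooth function of the leptons. It equals the rate for a free quark of momentum $\boldsymbol\Pi$, up to operators of dimension two divided by $m^2$~\cite{OPE}.

We now associate with $O$ an operator $\widehat O$, which is the NWA prediction for $O$ given the state at time $t$. Leptons that have already been emitted are inserted in $O$ with their actual momenta. For each top quark that is still present we average over its free decay,
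\begin{equation}
\widehat O_{j\ {\rm present}}=\frac1\Gamma\int d\Gamma_j(\boldsymbol\Pi)\;\widehat O_{j\ {\rm decayed}}\,.
\label{Ohat}
\end{equation}
The differential width $d\Gamma_j$ is a matrix in spin space, and its integral is $\Gamma$ times the unit matrix.

For $\Gamma>0$ all top quarks eventually decay, so $\langle\widehat O\rangle\to\sigma[O]$ as $t\to\infty$. For $\Gamma=0$ the decays in Eq.~(\ref{Ohat}) are applied to the asymptotic momenta and spins, so $\langle\widehat O\rangle\to\sigma_{\rm NWA}[O]$.

Decays do not change $\langle\widehat O\rangle$. Per unit proper time they give a loss term $-\Gamma\widehat O_{\rm present}$ and a gain term $\int d\Gamma_j\,\widehat O_{\rm decayed}$, and these cancel by Eq.~(\ref{Ohat}).

The interaction with the gluon field does change it. Lorentz covariance of the free decay gives
\begin{equation}
\frac{\partial\widehat O}{\partial\boldsymbol\Pi}=\frac1m\,\widehat{\bN_jO}\,,\qquad
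i\,[\mathbf S,\widehat O]=\widehat{\bJ_jO}\,.
\end{equation}
From Eq.~(\ref{ham}) we have $d\boldsymbol\Pi/dt=g_sT_j^a\mathbf E^a+{\cal O}(1/m)$. The Heisenberg equation therefore becomes
\begin{equation}
\frac{d\langle\widehat O\rangle}{dt}=R_\Gamma(t)\equiv\frac{g_s}{m}\sum_j\left\langle\frac{d\tau_j}{dt}\,T_j^a
\left(\mathbf E^a\cdot\widehat{\bN_jO}-c_F\,\mathbf B^a\cdot\widehat{\bJ_jO}\right)\right\rangle .
\label{rate}
\end{equation}
The sum is over the top quarks still present, and $\tau_j$ is their proper time. The fields are evaluated at the position of $j$, in its rest frame.

Since Eq.~(\ref{rate}) has an explicit factor $1/m$, its expectation value is needed only in the eikonal approximation. The omitted terms carry an extra factor $1/(mt)$ or $\Gamma/m$. For $t\ll1/\Gamma$ their width-dependent part is of order $\Gamma/(mt)^2$, up to logarithms of $mt$. Its integral is dominated by $t\sim1/m$, so at first order in $\Gamma$ it contributes only to $c$.

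\subsection{Origin of the logarithm}

Choose a time $t_0$ equal to a large fixed multiple of $1/m$. Then
\begin{equation}
\sigma-\sigma_{\rm NWA}=\Big[\langle\widehat O(t_0)\rangle_\Gamma-\langle\widehat O(t_0)\rangle_0\Big]
+\int_{t_0}^\infty dt\,\big[R_\Gamma(t)-R_0(t)\big].
\end{equation}
The first bracket involves only local operators and evolution over a finite time. It is a power series in $\Gamma$ and contributes to $c$.

By dimensional analysis, $R_\Gamma$ is $\as/(mt^2)$ times a series in $\as$ and $\ln(mt)$ whose coefficients depend on $\Gamma t$. The integral over $t>1/\Gamma$ is dominated by $t\sim1/\Gamma$ and generates no further logarithm. The same holds below $1/\Gamma$ for the terms of second and higher order in $\Gamma t$. Only the term linear in $\Gamma t$ gives a logarithmic integral.

At first order in $\Gamma$, one top quark $i$ decays at proper time $\tau$ with probability $\Gamma d\tau$. The probability of no decay is reduced by the same amount. Hence
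\begin{equation}
\frac\Gamma m\,\Delta=\Gamma\sum_i\int_{1/m}^{1/\Gamma}d\tau\,I_i(\tau)\,,\qquad
I_i(\tau)=\int dt\,\big[R(t\,|\,i\ \mbox{decays at}\ \tau)-R_0(t)\big].
\label{impulse}
\end{equation}
The last integrand vanishes before the decay and falls as $1/t^2$ afterwards. Thus $\tau$ is the only soft scale in $I_i$.

In the eikonal approximation soft gluons couple to Wilson lines, and $I_i$ factorizes as in refs.~\cite{NGL,BBF},
\begin{equation}
I_i(\tau)=\sum_{n,k}\big\langle{\cal H}_n(\mu)\otimes{\cal D}_k(\mu)\otimes{\cal S}_{nk}(\tau,\mu)\big\rangle .
\label{factor}
\end{equation}
${\cal H}_n$ and ${\cal D}_k$ are the squared amplitudes for the production, with $n$ hard partons, and for the decay of $i$, with $k$ hard partons. Their colour and top-spin indices are open. ${\cal S}_{nk}$ is the time integral of the operator in Eq.~(\ref{rate}), evaluated with Wilson lines along these partons, minus the same quantity without the decay.

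The two vertices are a finite distance apart, so their ultraviolet divergences are independent. ${\cal H}_n$ and ${\cal D}_k$ therefore evolve separately. The electric operator is the time derivative of $\boldsymbol\Pi$ and is not renormalized, while the scale dependence of the magnetic operator is cancelled by $c_F$.

For $\mu=1/\tau$ the soft function contains no large logarithm. We need it only at lowest order, together with the Born hard functions evolved from $m$ to $1/\tau$ at one loop.

\section{Soft function at lowest order}
\label{soft}

At order $g_s^2$, the expectation value of $T_j^aF^a_{\mu\nu}$ is given by its retarded commutator with the interaction $g_sT_k^b\,v_k\cdot A^b$ of each line $k$. The gluon correlator is proportional to $\delta^{ab}$, and $[T_j^a,T_k^a]=0$. Only the commutator of the fields survives. The result is the classical retarded field of line $k$, multiplied by $\T_j\cdot\T_k$.

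Inside the future light cone of the origin, the incoming lines produce no retarded potential. An outgoing massless line from the origin, with direction $n$, produces a potential proportional to $n^\mu/(n\cdot x)=\partial^\mu\ln(n\cdot x)$, which has no field strength. A uniformly moving charge exerts no force on itself. The only sources acting on a top quark are therefore its massive partner and the decay products of that partner.

\subsection{Effect on the decaying quark}

At proper time $\tau'$, quark $i$ is at a distance $\tau'\sinh\phi$ from $j$ in the rest frame of $j$. The Coulomb field there points along $\zh$. It is unchanged by the boost to the rest frame of $i$, and no magnetic field is generated. By decaying at $\tau$, the quark misses the impulse
\[
\int_\tau^\infty d\tau'\,\frac{\as\,\T_1\cdot\T_2}{\tau'^2\sinh^2\phi}\,\zh\,.
\]
Its contribution to the soft function is
\begin{equation}
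{\cal S}^{(i)}=-\frac{\as}{m\tau}\,\frac{\T_1\cdot\T_2}{\sinh^2\phi}\,\zh\cdot\bN_i\,.
\label{Sown}
\end{equation}

\subsection{Effect on the partner}

We place $j$ at rest at $\mathbf r=0$. The decay occurs at $\mathbf r=\rho\,\zh$, with $\rho=\tau\sinh\phi$. It changes the current by a conserved amount $\delta J^\mu$, which consists of the lines of the decay products minus the continuation of line $i$.

Integrating the retarded potential over time removes the retardation,
\begin{equation}
\int dt\,\delta A^\mu(t,\mathbf r)=\int d^4r'\,\frac{\delta J^\mu(r')}{4\pi|\mathbf r-\mathbf r'|}\,.
\end{equation}
Only spatial derivatives of this expression are needed, and they converge. The term $-\partial_t\mathbf A$ in $\mathbf E$ integrates to zero, because $\delta\mathbf A$ vanishes at early and at late times.

For a unit charge that leaves the decay point with velocity $\mathbf w$, Eq.~(\ref{lineint}) gives
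\begin{equation}
\int dt\,\mathbf E=-\int_0^\infty\frac{dt'}{4\pi}\,\frac{\rho\,\zh+\mathbf wt'}{|\rho\,\zh+\mathbf wt'|^3}
=-\frac{\mathbf f_E(\mathbf w)}{4\pi\rho}\,,\qquad
\int dt\,\mathbf B=-\frac{\mathbf f_B(\mathbf w)}{4\pi\rho}\,.
\end{equation}
The continuation of line $i$ has $\mathbf w=\zh\tanh\phi$, for which $\mathbf f_E=\zh\coth\phi$ and $\mathbf f_B=0$. Summing over the partons $k$ from the decay we obtain
\begin{equation}
{\cal S}^{(j)}=\frac{\as}{m\tau\sinh\phi}\Big\{\T_1\cdot\T_2\coth\phi\;\zh\cdot\bN_j
-\sum_k\T_j\cdot\T_k\big[\mathbf f_E(\mathbf w_k)\cdot\bN_j-c_F\,\mathbf f_B(\mathbf w_k)\cdot\bJ_j\big]\Big\}.
\label{Spartner}
\end{equation}

Massless partons from the decay do contribute, since the light cone of the decay point crosses line $j$. Consider such a parton with angle $\theta$ and transverse direction $\eh$ in the rest frame of $i$. The aberration formula $\tan(\theta'/2)=e^{-\phi}\tan(\theta/2)$ gives
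\begin{equation}
\mathbf f_E=\zh+e^{-\phi}\tan\frac\theta2\;\eh\,,\qquad
\mathbf f_B=e^{-\phi}\tan\frac\theta2\;\eh\times\zh\,.
\label{fnull}
\end{equation}
The partner is thus sensitive to the directions in which colour leaves the decay. For this reason the resummation is not an overall factor multiplying the first-order term.

\section{Evolution of the colour correlations}
\label{evol}

\subsection{A closed equation}

Let $X$ be a colour operator defined for any number of partons, and let $\langle X\rangle$ be its trace with the hard functions. The one-loop evolution of refs.~\cite{BBF,SLL} reads $d\langle X\rangle/ds=\langle{\cal K}X\rangle$, with
\begin{equation}
{\cal K}X=\int\frac{d\Omega_n}{4\pi}\sum_{p,q}W_{pq}\Big[\tfrac12\{\T_p\cdot\T_q,X\}-T_p^b\,X^{bc}(n)\,T_q^c\Big]+i[\Phi,X]\,,
\label{kernel}
\end{equation}
where $W_{pq}=v_p\cdot v_q/(v_p\cdot n\;v_q\cdot n)$. The operator $X^{bc}(n)$ is $X$ evaluated with one more gluon, of direction $n$ and colour indices $b,c$.

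The phase $\Phi$ is a sum of terms $\T_p\cdot\T_q$ over pairs that are both incoming or both outgoing. All pairs have the same coefficient, except that a pair of massive partons has an extra factor equal to its inverse relative velocity. For incoming massless partons there is also a purely collinear term, which we discuss below.

Single out a massive line, labelled 0. For any function $\chi$ of a velocity, define
\begin{equation}
Y[\chi]=\sum_{k\neq0}\T_0\cdot\T_k\,\chi(v_k)\,,\qquad {\cal A}_k(n)=2W_{0k}-W_{00}-W_{kk}\,.
\end{equation}
We now show that, for any number of partons and any $N_c$,
\begin{equation}
{\cal K}Y[\chi]=Y[{\cal L}\chi]+i[\Phi,Y[\chi]]\,,\qquad
({\cal L}\chi)(v_k)=\frac{C_A}{2}\int\frac{d\Omega_n}{4\pi}\,{\cal A}_k(n)\,\big[\chi(n)-\chi(v_k)\big].
\label{closure}
\end{equation}

The operator with one more gluon is $Y^{bc}(n)=\delta^{bc}\,Y-if^{abc}\,T_0^a\,\chi(n)$. Since $W_{pq}$ is symmetric, its first term combines with the anticommutator in Eq.~(\ref{kernel}) to give $\frac12\sum W_{pq}[T_p^b,[T_q^b,Y]]$.

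The double commutator multiplies $\T_0\cdot\T_k$ by $C_A$ for $(p,q)=(0,0)$ and $(k,k)$. It multiplies it by $-C_A$ for $(0,k)$ and $(k,0)$, and vanishes otherwise. The sum is
\[
-\frac{C_A}{2}\sum_k{\cal A}_k\,\T_0\cdot\T_k\,\chi(v_k)\,.
\]

The second term of $Y^{bc}$ gives $\chi(n)\sum W_{pq}M_{pq}$, with $M_{pq}=if^{abc}T_p^bT_0^aT_q^c$. We use $if^{abc}T^bT^c=-\frac12C_AT^a$. For distinct non-zero $k$ and $k'$ this yields
\begin{align}
M_{0k}=M_{k0}=-M_{kk}&=\tfrac12C_A\,\T_0\cdot\T_k\,,\qquad M_{kk'}+M_{k'k}=0\,,\nonumber\\
M_{00}=\tfrac12C_A\,\T_0^2&=-\tfrac12C_A\sum_{k\neq0}\T_0\cdot\T_k\,,
\end{align}
where the last step is colour conservation. The sum is
\[
\frac{C_A}{2}\,\chi(n)\sum_k{\cal A}_k\,\T_0\cdot\T_k\,.
\]
Adding the two sums proves Eq.~(\ref{closure}). The collinear singularity of ${\cal A}_k$ for a massless parton cancels in the difference $\chi(n)-\chi(v_k)$.

\subsection{Evolution in production}

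In the production stage we shall need only the operator $\T_1\cdot\T_2$. It equals $Y[\chi]$ if line 0 is particle 1, with $\chi=1$ on particle 2 and $\chi=0$ on all massless directions.

This operator commutes with $\Phi$. Indeed, $\Phi$ is a combination of a constant, the Casimir operator of all outgoing partons, $\T_1\cdot\T_2$ itself, and an operator acting only on the incoming partons. Collinear emission from an incoming parton does not act on the colours of 1 and 2. It therefore gives the usual DGLAP kernel, which cancels against the evolution of the parton distributions.

From Eq.~(\ref{al}) we have $\int d\Omega_n\,{\cal A}_2/4\pi=2\gamma_p$. Equation~(\ref{closure}) then gives
\begin{equation}
\langle\T_1\cdot\T_2\rangle_s=e^{-C_A\gamma_ps}\,\langle\T_1\cdot\T_2\rangle_{\rm Born}\,.
\label{prod}
\end{equation}
The exponent is the one-loop cusp anomalous dimension in the adjoint representation.

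\subsection{Evolution in decay}

In Eq.~(\ref{Sown}) and in the first term of Eq.~(\ref{Spartner}), the decay function is traced with the unit operator. These terms are unaffected by its evolution, since ${\cal K}1=0$.

The other terms contain $\sum_kT_k^a\chi(v_k)$, where $\chi$ is a component of $\mathbf f_E$ or $\mathbf f_B$. By colour covariance, the trace of this operator over the outgoing colours is a multiple of the generator $T_i^a$ of the parent. The production stage is therefore again traced with $\T_1\cdot\T_2$. The multiple is $-\langle Y[\chi]\rangle/C_F$, where line 0 is now the incoming top quark.

Only one outgoing parton in the decay is massive. Hence $\Phi$ is proportional to $C_F-\sum_{k\ne0}\T_k^2$, which is a number and drops out. At Born level $\T_0\cdot\T_b=-C_F$. Quarks from a hadronic $W$ decay have no Born colour correlation with the top quark. The effect of the evolution is thus the replacement
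\begin{equation}
\sum_k\T_j\cdot\T_k\,\chi(v_k)\;\to\;\T_1\cdot\T_2\;\chi_s(v_b)\,,\qquad \chi_s=e^{s{\cal L}}\chi\,.
\label{dec}
\end{equation}

To find $\chi_s$ we work in the top rest frame. For a parton of speed $V$ at an angle $\vartheta$ to the gluon,
\begin{equation}
{\cal A}=\frac{V^2\sin^2\vartheta}{(1-V\cos\vartheta)^2}\,.
\end{equation}
The kernel is rotationally invariant. We therefore expand the restriction of $\chi$ to massless directions in spherical harmonics, $\chi(n)=\chi^{(0)}+\sum_{l\geq1}\chi^{(l)}(n)$.

Constants are annihilated by ${\cal L}$. On massless directions, Eq.~(\ref{lambda}) gives ${\cal L}\chi^{(l)}=-C_A\lambda_l\chi^{(l)}$. For the massive $b$-quark, moving in the direction $n_b$, Eq.~(\ref{al}) then gives
\begin{equation}
\frac{1}{C_A}\frac{d\chi_s(v_b)}{ds}=-\gamma_d\big[\chi_s(v_b)-\chi^{(0)}\big]
+\sum_{l\geq1}a_l\,e^{-C_A\lambda_ls}\,\chi^{(l)}(n_b)\,.
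\end{equation}
The solution is
\begin{equation}
\chi_s(v_b)=\chi^{(0)}+e^{-C_A\gamma_ds}\big[\chi(v_b)-\chi^{(0)}\big]
+\sum_{l\geq1}a_l\,\frac{e^{-C_A\lambda_ls}-e^{-C_A\gamma_ds}}{\gamma_d-\lambda_l}\,\chi^{(l)}(n_b)\,.
\label{solution}
\end{equation}
The required harmonics follow from Eqs.~(\ref{fnull}) and (\ref{tan}),
\begin{equation}
\mathbf f_E^{(0)}=\zh\,,\quad \mathbf f_E^{(l)}=e^{-\phi}u_l\,\eh\,,\qquad
\mathbf f_B^{(0)}=0\,,\quad \mathbf f_B^{(l)}=e^{-\phi}u_l\,\eh\times\zh\,.
\end{equation}

\subsection{Integration over the decay time}
\label{assembly}

We insert Eqs.~(\ref{cF}), (\ref{prod}) and (\ref{dec}) in Eqs.~(\ref{Sown}) and (\ref{Spartner}). With $s=s(1/\tau)$ the result is
\begin{align}
I_i(\tau)=\frac{\as(1/\tau)}{m\tau}\int d\sigma_0^{12}\,e^{-C_A\gamma_ps}\bigg\{&-\frac{\zh\cdot\bN_i}{\sinh^2\phi}
+\frac{(\coth\phi\;\zh-\mathbf f_{E,s})\cdot\bN_j}{\sinh\phi}\nonumber\\
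&+e^{-C_As/2}\,\frac{\mathbf f_{B,s}\cdot\bJ_j}{\sinh\phi}\bigg\}\,O\,.
\end{align}
In Eq.~(\ref{impulse}) we have $\as\,d\tau/\tau=\pi\,ds$, with $0<s<s_0$. Each exponential $e^{-C_A\gamma s}$ therefore integrates to $K(\gamma)$. Using Eq.~(\ref{solution}) we arrive at Eqs.~(\ref{main}) and (\ref{FEFB}). Expanding to first order in $s$ and using Eq.~(\ref{direct}) gives Eq.~(\ref{second}).

It remains to account for the accuracy stated in section~\ref{results}. With a colourless initial state the evolution is single-logarithmic~\cite{NGL,BBF}. Any correction to a hard function, the soft function or an anomalous dimension then costs a factor $\as$ without a logarithm.

With two coloured incoming partons, operators that depend on their colours can acquire double logarithms~\cite{SLL}. The lowest-order soft function has no such dependence at any time $t$, and Eq.~(\ref{prod}) shows that one-loop evolution does not generate it. The two-loop soft function may have it. That function contributes at order $\as^2L$, so a factor $\as L^2$ could make it compete with Eq.~(\ref{main}) from order $\as^3$ onwards.

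\section{Consistent combination with fixed-order calculations}
\label{match}

A zero-width calculation contains no part of $\Delta$. The term $(\Gamma/m)\Delta$ can therefore be added directly to the NLO results of ref.~\cite{CE} or to their NNLO extensions. The tree-level part of $c$ is of the same size when $\as L\sim1$, and should be included with it.

A complete NLO off-shell calculation contains $c$ through order $\as$. It also contains $\Delta^{(1)}$, which is Eq.~(\ref{main}) with every $K$ replaced by $\as L$. The combination without double counting is
\begin{equation}
\sigma=\sigma^{\rm NLO}_{\text{off-shell}}+\big(\sigma^{\rm NNLO}_{\rm NWA}-\sigma^{\rm NLO}_{\rm NWA}\big)
+\frac\Gamma m\big(\Delta-\Delta^{(1)}\big)\,.
\label{matched}
\end{equation}
The factors of $1/\Gamma$ must be expanded in $\as$ in the same way in the first two terms, for instance as in section~6 of ref.~\cite{CE}. The error of those two terms starts at order $\as^2L^2\,\Gamma/m$ in the width correction. The last term removes this error, leaving $\as^2L\,\Gamma/m$ at second order.

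For $O=1$ all the generators vanish, so that $\Delta=0$. An extrapolation to zero width of the inclusive NNLO cross section, as performed in ref.~\cite{BGKLS}, needs no term $\Gamma\ln^2\Gamma$. For lepton distributions such a term is present, with the coefficient given by Eq.~(\ref{second}).

\section{Phenomenology}
\label{pheno}

\subsection{Single top production}

In the $s$-channel process the $t\bar b$ pair is a colour singlet, so $d\sigma_0^{12}=-C_F\,d\sigma_0$. In the four-flavour $t$-channel process it is an octet, so $d\sigma_0^{12}=d\sigma_0/(2N_c)$. In both cases only the first term of Eq.~(\ref{main}) is present. It is proportional to
\begin{equation}
\frac1{\sinh^2\phi}=\frac{m^2m_b^2}{(p_t\cdot p_{\bar b})^2-m^2m_b^2}\,.
\end{equation}
The whole series is therefore suppressed by $m_b^2$ when the $\bar b$ quark is energetic.

\subsection{Top pair production}

For $e^+e^-$ annihilation $d\sigma_0^{12}=-C_F\,d\sigma_0$, and for $q\bar q$ annihilation $d\sigma_0^{12}=d\sigma_0/(2N_c)$. Gluon fusion gives a mixture of the two, and the corresponding colour-correlated Born matrix element is a standard ingredient of NLO subtraction.

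For $m_b\to0$, the terms along $\zh$ shift the momentum of each top quark, in its rest frame and away from its partner, by
\begin{equation}
\delta p_\parallel=-\,\T_1\cdot\T_2\;\Gamma\,K(\gamma_p)\,\frac{1+e^{-\phi}}{\sinh^2\phi}\,.
\end{equation}
The shift is positive for a singlet, because the quarks decay before the attractive force has finished slowing them.

Table~\ref{numbers} evaluates these formulae for $m=172.5$~GeV, $\Gamma=1.33$~GeV and $\as(m)=0.108$. With one-loop running and $n_f=5$ we have $\as L=0.525$ and $s_0=0.267$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$m_{t\bar t}$ [GeV] & $\gamma_p$ & $\frac{K(\gamma_p)}{\as L}$ & $\frac{K(\gamma_p+1/2)}{\as L}$ & $\frac{K(\gamma_p+1)}{\as L}$ & singlet $\delta p_\parallel$ [GeV]\\
\hline
400 & 0.38 & 1.38 & 1.15 & 0.97 & 0.92\\
500 & 0.93 & 1.13 & 0.95 & 0.81 & 0.13\\
1000 & 2.46 & 0.70 & 0.61 & 0.54 & 0.003\\
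\hline
\end{tabular}
\caption{Ratio of the resummed to the first-order coefficient for the longitudinal boost, the $l=1$ transverse boost and the $l=1$ rotation. The octet value of $\delta p_\parallel$ is $-1/8$ of the singlet value.}
\label{numbers}
\end{table}

Resummation changes the first-order coefficients by tens of per cent. The running coupling increases them, while the loss of colour correlation through radiation reduces them. The shifts themselves are small, and since $L\approx4.9$ the subleading terms may be numerically comparable. We have not performed a Monte Carlo study or a numerical comparison with an off-shell code.

\section{Conclusions}

We have extended the factorized treatment of top production and decay to first order in $\Gamma_t/m_t$ for lepton observables, with the leading logarithms summed. The correction is governed by the colour force on the top quarks at times between $1/m_t$ and $1/\Gamma_t$. The relevant colour correlations obey a closed linear equation, which we solved for arbitrary $N_c$ and $m_b$.

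The result gives the complete leading-logarithmic series at lepton colliders and the complete $\as^2L^2\,\Gamma_t/m_t$ term at hadron colliders. Through Eq.~(\ref{matched}) it supplies terms that are missing from the combination of NNLO zero-width and NLO off-shell predictions. Jet observables and the two-loop soft function, which controls both the next tower of logarithms and the coherence-violating terms, remain open.

\appendix

\section{Integrals}

For $-1<\xi\leq1$ we have
\begin{equation}
\int_0^\infty\frac{dr}{(1+2\xi r+r^2)^{3/2}}=\int_0^\infty\frac{r\,dr}{(1+2\xi r+r^2)^{3/2}}=\frac1{1+\xi}\,.
\label{lineint}
\end{equation}
Setting $r=|\mathbf w|t'/\rho$ and $\xi=\zh\cdot\wh$ gives the function $\mathbf f_E$.

A rotationally invariant kernel multiplies a spherical harmonic of degree $l$ by its $l$-th Legendre moment. Let $x=1/V$ and $\xi=\cos\vartheta$, so that
\[
{\cal A}=\frac{1-x^2}{(x-\xi)^2}+\frac{2x}{x-\xi}-1\,.
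\]
Using $Q_l(x)=\frac12\int_{-1}^1d\xi\,P_l(\xi)/(x-\xi)$ and its derivative, we find
\begin{equation}
\frac12\int\frac{d\Omega}{4\pi}\,{\cal A}\,P_l=xQ_l(x)+\tfrac12(x^2-1)Q_l'(x)-\tfrac12\delta_{l0}\,.
\label{al}
\end{equation}
This equals $a_l$ for $l\geq1$ and $y\coth y-1$ for $l=0$. At large $l$ it falls as $\tanh^l(y/2)$, up to a power of $l$.

Let $H_l=\sum_{k=1}^l1/k$. As $x\to1$ at fixed $l$, we have $Q_l-y\to-H_l$ and $(x^2-1)Q_l'\to-1$. Hence $a_l-(\gamma_d-\lambda_l)\to0$, as used in section~\ref{results}.

For a massless parton ${\cal A}=2/(1-\xi)-1$. Since $\int_{-1}^1d\xi\,(1-P_l)/(1-\xi)=2H_l$, we obtain for $l\geq1$
\begin{equation}
\frac12\int\frac{d\Omega}{4\pi}\,{\cal A}\,(1-P_l)=H_l-\frac12=\lambda_l\,.
\label{lambda}
\end{equation}

The components of $\sin\theta\,P_l'(\cos\theta)\,\eh$ are spherical harmonics of degree $l$. The integrals
\[
\int_{-1}^1d\xi\,(1-\xi)P_l'=2(-1)^{l+1}\,,\qquad \int_{-1}^1d\xi\,(1-\xi^2)P_l'^2=\frac{2l(l+1)}{2l+1}
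\]
then give, as a distribution on the sphere,
\begin{equation}
\tan\frac\theta2\;\eh=\sum_{l\geq1}u_l\,\eh\,.
\label{tan}
\end{equation}

The action of ${\cal L}$ on this function can also be found directly. In the coordinate $\zeta=e^{i\psi}\tan(\theta/2)$, where $\psi$ is the azimuth,
\[
\frac{d\Omega'}{4\pi}=\frac{d^2\zeta'}{\pi(1+|\zeta'|^2)^2}\,,\qquad
{\cal A}=\frac{(1+|\zeta|^2)(1+|\zeta'|^2)}{|\zeta'-\zeta|^2}-1\,.
\]
The average of $1/(\bar\zeta'-\bar\zeta)$ over the phase of $\zeta'$ is $-1/\bar\zeta$ for $|\zeta'|<|\zeta|$ and zero otherwise. Therefore
\begin{equation}
{\cal L}\zeta=\frac{C_A}2\,\zeta\left[1-\frac{1+|\zeta|^2}{|\zeta|^2}\ln(1+|\zeta|^2)\right]=\frac{C_A}2\,(1+h)\,\zeta\,.
\label{direct}
\end{equation}

\section{Checks of the result}

\subsection{The screened Coulomb correction}

Consider in QED an unstable particle of invariant mass $m+D$, produced together with a stable partner of opposite charge. The non-factorizable correction has been computed from Feynman diagrams in refs.~\cite{MY,CK}. Its velocity dependence is given in Eq.~(A.7) of ref.~\cite{CK}, and its normalization is fixed by the non-relativistic limit, Eq.~(4) of that paper. For $|D|\gg\Gamma$ it tends to
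\[
-\pi\alpha\left(\coth\phi-1/|\mathbf w|\right){\rm sgn}\,D\,.
\]
We multiply by $D$ and by the Breit--Wigner tail $\Gamma/(2\pi D^2)$, and integrate over $\Gamma<|D|<m$. The mean mass shift is
\begin{equation}
\langle D\rangle=-\alpha\,\Gamma L\left(\coth\phi-1/|\mathbf w|\right).
\label{massshift}
\end{equation}

In our calculation, Eq.~(\ref{Spartner}) with $\T_1\cdot\T_2=-1$ gives the partner the impulse
\[
\zh\cdot\delta\mathbf p_j=-\frac{\alpha\,\Gamma L}{\sinh\phi}\left(\coth\phi-1/|\mathbf w|\right).
\]
By momentum conservation the mass of the decaying system changes by $\sinh\phi\;\zh\cdot\delta\mathbf p_j$. This agrees with Eq.~(\ref{massshift}).

\subsection{The anomalous dimensions}

The first step of each evolution can be obtained by counting probabilities. A singlet pair emits a gluon with probability $2C_F\gamma_p\,ds$ and becomes an octet, which raises $\T_1\cdot\T_2$ by $C_A/2$. The mean change is $C_AC_F\gamma_p\,ds$. This agrees with Eq.~(\ref{prod}) for the Born value $-C_F$.

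In the decay a gluon is emitted with probability $C_F\,{\cal A}\,ds\,d\Omega/4\pi$. It then carries a fraction $-\T_0\cdot\T_g/C_F=C_A/(2C_F)$ of the colour correlation with the top quark. The product of these two factors reproduces the kernel in Eq.~(\ref{closure}).

Finally we project Eq.~(\ref{direct}) on $l=1$. With $r=\cos^2(\theta/2)$ this gives $\lambda_1=-\int_0^1dr\,(1-r+\ln r)=1/2$, in agreement with Eq.~(\ref{lambda}).

\end{document}
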